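# The weak closure of a bounded rank-one transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janvresse, Prikhod'ko, de la Rue and Ryzhikov determined all weak limits of powers of Chacon's automorphism. We determine them for every rank-one transformation with bounded cutting and spacer parameters, rigid or not. We also give one explicit arithmetic function that detects the mixing sequences and the rigidity sequences and determines the centralizer. It follows that no bounded rank-one transformation is $\alpha$-weakly mixing for $0<\alpha<1$, as Ryzhikov conjectured, and that every weakly mixing one is 2-fold simple and prime.

## 1. Introduction

A rank-one transformation $T$ is built from a sequence of towers. Tower $n\ge0$ has base $E_n$ and height $h_n$. At stage $n$ it is cut into $r_n\ge2$ columns, $s_n(i)$ spacers are put on column $i$ for $0\le i<r_n$, and the columns are stacked to form tower $n+1$. The construction is *bounded* if $r_n\le R$ and $s_n(i)\le R$ for some $R$. The space $(X,\mu)$ then has finite measure, which we normalize.

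Let $U\varphi=\varphi\circ T$, and let $\mathcal L$ be the weak closure of $\{U^k:k\in\mathbb Z\}$. It is a compact metrizable semigroup. Let $\Theta$ be the projection onto the constants. We regard the centralizer $C(T)$ as a group of Koopman operators. For a probability $\nu$ on $\mathbb Z$, put $\nu(U)=\sum_i\nu(i)U^i$.

### Previous results

- For Chacon's automorphism, with spacers $(0,1,0)$, it is proved in [JPRR] that $\mathcal L$ consists of $\Theta$ and the products $U^kP_{m_1}(U)\cdots P_{m_t}(U)$ of explicit polynomials. Analogues of these polynomials are studied in [S]. The weak closure is also known for certain constructions with unbounded parameters [R1] or infinite measure [KuR].
- Ryzhikov [R1] proved that non-rigid, totally ergodic bounded constructions have minimal self-joinings. So their weak limits are convex combinations of $\Theta$ and powers of $U$, but this does not say which combinations occur. Limits along multiples of the heights were used in [ALR]. Gao and Hill [GH] decided when $C(T)$ is trivial.
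- In the rigid case, del Junco and Rudolph [JR1] proved that one particular example is simple and prime.
- $T$ is *$\alpha$-weakly mixing* if $\alpha\Theta+(1-\alpha)I\in\mathcal L$. Ryzhikov [R2, §3] conjectured that weakly mixing bounded constructions never have this property for $0<\alpha<1$. The same conjecture also asserts that all symmetric powers have simple spectrum. We do not address that part.

To my knowledge, $\mathcal L$ has not been determined for general bounded constructions, even non-rigid ones. See also the survey [R3].

### The limit laws

Let $\omega=(r_n,s_n)_{n\ge0}$ be any bounded parameter sequence, and put $q_n=r_0\cdots r_{n-1}$. An element of the odometer $\varprojlim\mathbb Z/q_n\mathbb Z$ is written $x=\sum x_nq_n$ with $0\le x_n<r_n$. Under Haar measure the digits are independent and uniform. Put
$$\phi_\omega(x)=s_0(x_0)+\dots+s_t(x_t),\qquad t=\min\{i:x_i\ne r_i-1\}.$$
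For $m\ge0$, let $\pi_{\omega,m}$ be the law of $\sum_{0\le i<m}\phi_\omega(x+i)$, and let $\pi_{\omega,-m}$ be its reflection.

The generating functions $P_{\omega,m}(z)=\sum_i\pi_{\omega,m}(i)z^i$ are computed by conditioning on $x_0$. We have $P_{\omega,0}=1$, and for $a\ge0$ and $0\le b<r_0$,
$$P_{\omega,r_0a+b}(z)=\frac1{r_0}\sum_{i=0}^{r_0-1}z^{a\Sigma+s_0(i)+\dots+s_0(i+b-1)}\,P_{\omega',\,a+\lfloor (i+b)/r_0\rfloor}(z).\tag{1}$$
Here $\omega'$ is the shift of $\omega$, $\Sigma=\sum_is_0(i)$, and arguments of $s_0$ are read modulo $r_0$.

Let $\Omega$ be the set of limit points, as $n\to\infty$, of the $n$-th shifts of the parameter sequence of $T$. Define
$$\mathcal P=\{\delta_k*\pi_{\omega_1,m_1}*\dots*\pi_{\omega_t,m_t}:\ t\ge0,\ k,m_i\in\mathbb Z,\ \omega_i\in\Omega\},$$
and let $\overline{\mathcal P}$ be its closure in total variation.

### The weight

There are $r_nr_{n+1}$ copies of tower $n$ in tower $n+2$. The numbers of spacers between consecutive copies are
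$$s_n(i)\quad(0\le i\le r_n-2),\qquad s_n(r_n-1)+s_{n+1}(i)\quad(0\le i\le r_{n+1}-2).$$
Call stage $n$ *flat* if these numbers are all equal, and *active* otherwise. Let $\mathcal A$ be the set of active stages.

Call stage $n$ *reduced* if the word $s_n(0)\dots s_n(r_n-2)$ is constant or has no period that is a proper divisor of $r_n$. This is automatic if $r_n$ is prime. A non-reduced stage, with such a period $d$, can be split into two stages with $d$ and $r_n/d$ columns and spacers
$$(s_n(0),\dots,s_n(d-2),0)\quad\text{and}\quad(s_n(d-1),\dots,s_n(d-1),s_n(r_n-1)).$$
After finitely many splittings of each stage, all stages are reduced. This does not change $T$, and we check in §2 that it does not change $\mathcal P$. **We assume from now on that all stages are reduced.**

Writing $\|\cdot\|$ for the distance to the nearest integer, define
$$W(k)=\sum_{n\in\mathcal A}\|k\,\mu(E_{n+1})\|,\qquad k\in\mathbb Z .$$

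### New results

If $T$ is an odometer, then $\mathcal L$ is the compact group of all its rotations. The following results cover every other case. In them, $T$ is a bounded rank-one transformation that is not an odometer.

**Theorem A.** *The eigenvalues of $T$ form a finite cyclic group. Let $p$ be its order, and let $\Pi$ be the projection onto the span of the eigenfunctions. Then*
$$\mathcal L=\{U^i\Pi:0\le i<p\}\ \sqcup\ \{S\,\nu(U):S\in C(T),\ \nu\in\overline{\mathcal P}\}.$$
*The transformation is non-rigid exactly when $\mathcal A$ has bounded gaps, and in that case*
$$\mathcal L=\{U^i\Pi:0\le i<p\}\ \sqcup\ \{\nu(U):\nu\in\mathcal P\}.$$

If $T$ is weakly mixing, the first set is $\{\Theta\}$.

**Theorem B.** *Let $(k_j)$ be any sequence of integers.*

1. *All limit points of $U^{k_j}$ have the form $U^i\Pi$ if and only if $W(k_j)\to\infty$. In particular, for weakly mixing $T$, $U^{k_j}\to\Theta$ if and only if $W(k_j)\to\infty$.*
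2. *$U^{k_j}\to I$ if and only if $W(k_j)\to0$.*
3. *The map $k\mapsto U^k$ extends to a topological group isomorphism from the completion of $\mathbb Z$ in the metric $W(k-k')$ onto $C(T)$.*

**Corollary C.**

1. *$T$ is not $\alpha$-weakly mixing for any $0<\alpha<1$.*
2. *Every ergodic self-joining of $T$ is an ergodic component of $\mu\otimes\mu$ or the graph of an element of $C(T)$.*
3. *If $T$ is weakly mixing, it is 2-fold simple and has no nontrivial proper factor.*

Neither boundedness assumption can be dropped. Katok's map has spacers in $\{0,1\}$, the construction with spacers $(0,n,0)$ has three columns, and both are $\frac12$-weakly mixing [ALR, R2].

**Method.** As in [JPRR, ALR], we view $T$ as a tower over an odometer and factor limit laws along digit expansions. Balanced expansions are also used for Chacon-type return times in [BS]. The proof in [JPRR] uses minimal self-joinings and the symmetry and unimodality of Chacon's polynomials, which are not available here. Instead we show that $W$ controls the spread of the return times. The only deep outside result we use is Veech's theorem, and only for primeness.

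## 2. Return times

Let $\Gamma$ be the odometer associated with the parameters of $T$. Identify $E_0$ with $\Gamma$ by letting $x_n$ be the number of the column of tower $n$ that contains $x$. Normalized $\mu$ becomes Haar measure $\mathbb P$, and the first return map becomes $x\mapsto x+1$. The levels of tower $N$ inside $E_0$ are the residue classes modulo $q_N$, and $E_N$ is the class of $0$.

Put $H=1/\mu(E_0)$, so that $\mu(E_n)=1/(q_nH)$. For real $t$ let
$$w(t)=\sum_{n\in\mathcal A}\|t/q_{n+1}\|.$$
Then $W(k)=w(k/H)$. The function $w$ is even and subadditive, and $w(t)\le|t|$. The letter $C$ denotes constants depending only on $R$.

For $m\in\mathbb Z$ define $F_m:\Gamma\to\mathbb Z$ by $T^{F_m(x)}x=x+m$, and let $\lambda_m$ be its law. Let $\phi_n$ be the function $\phi_\omega$ for the $n$-th shift of the parameters, evaluated at $(x_n,x_{n+1},\dots)$. Note that $\mathbb E\phi_n\le2R$. The construction and Kac's formula give
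$$F_{m+m'}(x)=F_m(x)+F_{m'}(x+m),\qquad F_{q_n}=h_n+\phi_n,\qquad \mathbb EF_m=mH.\tag{2}$$
In particular, $\lambda_{-m}$ is the reflection of $\lambda_m$. If $q_N\mid m$, then $F_m$ depends only on the digits of index at least $N$.

If two parameter sequences agree in their first $t$ stages, their laws $\pi_{\omega,m}$ are within $|m|2^{-t}$ in total variation. Indeed, the two sums agree unless one of the $|m|$ points involved has its first $t$ digits maximal. Hence, if the $n_j$-th shifts of the parameters converge to $\omega$, then
$$F_{mq_{n_j}}-mh_{n_j}\ \longrightarrow\ \pi_{\omega,m}\quad\text{in law}.\tag{3}$$
Recall that on $\mathbb Z$ convergence in law is convergence in total variation.

Thus, up to translation, the generators of $\mathcal P$ are exactly the limits of translates of $\lambda_{mq_{n_j}}$ with $m$ fixed and $n_j\to\infty$. Splitting stages leaves each $\lambda_m$ unchanged, and only inserts numbers $dq_n$ with $d\le R$ into the sequence $(q_n)$. So it does not change $\mathcal P$.

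If stage $n$ is flat, then $\phi_n-s_n(0)=1_{\{x_n=r_n-1\}}(\phi_{n+1}-s_{n+1}(0))$. Therefore, if stages $n,\dots,l-1$ are flat,
$$\phi_n-s_n(0)=1_{\{x_t=r_t-1\text{ for }n\le t<l\}}\,(\phi_l-s_l(0)).\tag{4}$$
If $\mathcal A$ were finite, some $\phi_n$ would be constant. Then $T$ would be a tower of constant height over an odometer, hence an odometer. So $\mathcal A$ is infinite. Put
$$l(n)=\min\{l\in\mathcal A:l\ge n\},\qquad v_n=q_n/q_{l(n)}.$$

Let $c_n(i)=ih_n+\sum_{t<i}s_n(t)$. A point $x\in E_0$ has height $\sum_{n<N}c_n(x_n)$ in tower $N$. Almost surely, $x$ and $y=x+m$ differ in only finitely many digits. Hence
$$F_m(x)=\sum_n\big(c_n(y_n)-c_n(x_n)\big),\qquad m=\sum_n(y_n-x_n)q_n.\tag{5}$$

For $m\ge0$, let $\epsilon_n\in\{0,1\}$ be the carry into position $n$ in the addition $x+m$. Then $\mathbb P(\epsilon_n=1)$ is the fractional part of $m/q_n$, and $y_n-x_n\equiv\lfloor m/q_n\rfloor+\epsilon_n\pmod{r_n}$. Consequently
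$$\mathbb P(y_n\ne x_n)=\min\big(1,\ r_n\|m/q_{n+1}\|\big).\tag{6}$$

**Lemma 1.** *For every integer $m$, $\operatorname{Var}F_m\le Cw(m)$.*

*Proof.* We may assume $m\ge0$. For $0\le i<r_n$ put
$$b_n(i)=c_n(i)-iq_nH=\sum_{t<i}\big(s_n(t)-\mathbb E\phi_n\big).$$
Then $|b_n|\le Cv_n$. This is clear for active $n$, and follows from (4) for flat $n$.

By (5), $F_m-mH=\sum_n\Delta_n$, where $\Delta_n=b_n(y_n)-b_n(x_n)$. The term $\Delta_n$ depends only on $x_0,\dots,x_n$. Given $x_0,\dots,x_{n-1}$, both $x_n$ and $y_n$ are uniform. So the $\Delta_n$ are martingale differences.

The ratio $q_{l(n)+1}/q_{n+1}$ is an integer at most $R/v_n$. With (6), this gives
$$\mathbb E\Delta_n^2\le Cv_n^2\|m/q_{n+1}\|\le Cv_n\|m/q_{l(n)+1}\|.$$
Sum over $n$, using $\sum_{n:\,l(n)=l}v_n\le2$. ∎

## 3. Large weight forces the return times to spread

Fix $n$ and let $Q=r_nr_{n+1}$. For $0\le u\le Q-2$, let $g(u)\in[0,2R]$ be the number of spacers between copies $u$ and $u+1$ of tower $n$ in tower $n+2$. We regard $g$ as a function on $(\mathbb Z/Q\mathbb Z)\setminus\{-1\}$.

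**Lemma 2.** *If $n$ is active and $r_n\nmid a$, there is $u$ such that $g(u)$ and $g(u+a)$ are defined and different.*

*Proof.* Suppose not. A cycle with one vertex removed is connected, so $g$ is constant, where defined, on each coset of the subgroup generated by $a$.

For $u\not\equiv-1\pmod{r_n}$ we have $g(u)=s_n(u\bmod r_n)$. So the word $s_n(0)\dots s_n(r_n-2)$ has period $\gcd(a,r_n)<r_n$. Since the stage is reduced, this word is constant.

For the remaining $u$ in the domain, $u+a\not\equiv-1\pmod{r_n}$, so $g(u)=g(u+a)=s_n(0)$. Thus stage $n$ is flat, a contradiction. ∎

Let $Z$ be the set of roots of unity of order at most $2R$. The next proof conditions on every other state of a Markov chain, a standard device in local limit theory; see for instance [DS].

**Lemma 3.** *Let $|z|=1$ and $z\notin Z$.*

*(a) If $w(m_j)\to\infty$, then $\mathbb Ez^{F_{m_j}}\to0$.*

*(b) If $|\mathbb Ez^{F_{m_j}}|\to1$, then $w(m_j)\to0$.*

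*Proof.* It suffices to consider $m\ge0$. Write $m=\sum\bar m_nq_n$ with $0\le\bar m_n<r_n$. Choose a parity $e\in\{0,1\}$ such that the active indices of that parity contribute at least half of $w(m)$. In this proof $n$ and $n'$ have parity $e$.

*Windows of two digits.* Put
$$Q=r_nr_{n+1},\qquad u_n=x_n+r_nx_{n+1},\qquad a=\bar m_n+r_n\bar m_{n+1}+\epsilon_n.$$
The variable $u_n$ is uniform on $[0,Q)$ and independent of $\epsilon_n$. The carry $\epsilon_{n+2}$ is $0$ or $1$ according as $u_n$ lies in $[0,Q-a)$ or $[Q-a,Q)$.

Let $Y_n$ be the sum of terms $n$ and $n+1$ in formula (5) for $F_m$. Given $\epsilon_n$, it is a function of $u_n$. If $u$ and $u+1$ lie in the same one of the two intervals, then
$$Y_n(u+1)-Y_n(u)=g(u+a)-g(u).\tag{7}$$
Let $G_n$ be the event that $Y_n$ is nonconstant on the interval containing $u_n$. It is determined by $(\epsilon_n,\epsilon_{n+2})$. Put $K=\sum_n1_{G_n}$. For $q_n>m$ we have $\mathbb P(G_n)\le m/q_n$, so $\mathbb EK<\infty$.

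*The mean of $K$.* Suppose $n$ is active and $r_n\nmid a$, that is, $y_n\neq x_n$. For the $u$ given by Lemma 2, the points $u$ and $u+1$ lie in the same interval, and (7) is nonzero. So (6) gives $\mathbb P(G_n)\ge R^{-2}\|m/q_{n+1}\|$, and
$$\mathbb EK\ge w(m)/(2R^2).\tag{8}$$

*The variance of $K$.* Let $n'\ge n+2$. The event $G_n$ depends only on the digits below $n+2$. These digits can affect $\epsilon_{n'}$, and hence $G_{n'}$, only if $x_t+\bar m_t=r_t-1$ for all $n+2\le t<n'$. That event is independent of them and has probability at most $2^{-(n'-n-2)}$. Therefore
$$|\operatorname{Cov}(1_{G_n},1_{G_{n'}})|\le2^{-(n'-n-2)}\,\mathbb P(G_n),$$
and summing gives
$$\operatorname{Var}K\le4\,\mathbb EK.\tag{9}$$

*Conditioning.* Condition on all the carries $\epsilon_n$ with $n$ of parity $e$, and also on $x_0$ if $e=1$. Almost surely only finitely many carries are nonzero, so this is conditioning on a countable partition. On each atom the $u_n$ are independent and uniform on their intervals, and $F_m$ is a constant plus $\sum Y_n$.

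By (7), on $G_n$ the variable $Y_n$ takes two values that differ by some $d\in[1,2R]$, each with conditional probability at least $R^{-2}$. Hence
$$|\mathbb Ez^{F_m}|\le\mathbb E\gamma^K,\qquad \gamma=1-R^{-2}\min_{1\le d\le2R}\big(2-|1+z^d|\big)<1.$$

If $w(m)\to\infty$, then (8), (9) and Chebyshev's inequality give $K\to\infty$ in probability. This proves (a). Part (b) follows from (8) and
$$1-\mathbb E\gamma^K\ge(1-\gamma)\,\mathbb P(K\ge1)\ge(1-\gamma)\frac{\mathbb EK}{\mathbb EK+4},$$
where the last step uses Cauchy–Schwarz and (9). ∎

## 4. From return times to operators

A *test function* is a finite linear combination of indicators of levels, bounded by $1$ in modulus. It is constant on each level of tower $N$ for all large $N$. Scalar multiples of test functions are dense in $L^2$.

**Lemma 4.** *Let $\varphi,\psi$ be bounded by $1$ and constant on each level of tower $N$. Let $q_N\mid m$, and let $\nu$ be the law of $k-F_m$. For $J\subset[0,h_N)$ put $X_J=\bigcup_{i\in J}T^iE_N$. Then*
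$$\big|\langle U^k\varphi-\nu(U)\varphi,\ \psi1_{X_J}\rangle\big|\le2\max_{i\in J}\nu\{t:i+t\notin[0,h_N)\}.$$

*Proof.* Let $\varphi_i$ be the value of $\varphi$ on level $i$. For $x\in E_N$ we have $x+m\in E_N$ and
$$T^{k+i}x=T^{i+k-F_m(x)}(x+m).$$
The conditional law of $k-F_m$ on $E_N$ is still $\nu$. So the averages of $U^k\varphi$ and of $\nu(U)\varphi$ over level $i$ are both within $\nu\{t:i+t\notin[0,h_N)\}$ of
$$\sum_{t:\ 0\le i+t<h_N}\nu(t)\varphi_{i+t}.$$
Multiply by $\overline{\psi}$ and integrate over the levels in $J$. ∎

**Lemma 5.**

*(a) If $m_j\to0$ in $\Gamma$ and $k_j-F_{m_j}$ converges in law to a probability $\nu$, then $U^{k_j}\to\nu(U)$.*

*(b) If $W(k_j)\to0$, then $U^{k_j}\to I$ strongly.*

*Proof.* (a) Choose $N=N_j\to\infty$ with $q_N\mid m_j$, and apply Lemma 4 with $J=[\sqrt{h_N},\,h_N-\sqrt{h_N}]$.

(b) Let $m_j$ be the integer nearest to $k_j/H$. For every $l\in\mathcal A$, the distance from $k_j/H$ to $q_{l+1}\mathbb Z$ tends to $0$. So $m_j-k_j/H\to0$, $m_j\to0$ in $\Gamma$, and $w(m_j)\to0$. By Lemma 1, $k_j-F_{m_j}\to0$ in $L^2$. Now (a) applies, and weak convergence of unitaries to $I$ is strong. ∎

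**Proposition 6.** *$T$ has finitely many eigenvalues, and $U^i\Pi\in\mathcal L$ for all $i$. If $W(k_j)\to\infty$, then $U^{k_j}(I-\Pi)\to0$ weakly.*

*Proof.* Let $W(k_j)\to\infty$, and drop the index $j$. Put $N=\lfloor W(k)/2\rfloor$. Write $k/H=m+t$ with $q_N\mid m$ and $0\le t<q_N$. For $e\in\{0,1\}$ let $m^e=m+eq_N$.

Since $|t-eq_N|\le q_N$, separating the indices below $N$ from the others gives
$$|w(m^e)-W(k)|\le w(t-eq_N)\le N/2+1.$$
Thus $w(m^e)\to\infty$, while $\operatorname{Var}F_{m^e}\le CN$ by Lemma 1.

Let $\nu^e$ be the law of $k-F_{m^e}$. Its mean is $tH-eq_NH$. Put
$$J_e=\{i\in[0,h_N):\ N\le i+tH-eq_NH\le h_N-N\}.$$
By (2), $h_N\le q_NH\le h_N+2R$. So $J_0$ and $J_1$ are disjoint and together miss at most $CN$ levels. As $h_N\ge2^N$, the measure of $X_{J_0}\cup X_{J_1}$ tends to $1$. For test functions, Lemma 4 and Chebyshev's inequality give
$$\langle U^k\varphi,\psi\rangle=\sum_{e=0,1}\langle\nu^e(U)\varphi,\ \psi1_{X_{J_e}}\rangle+o(1).$$

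Let $\sigma_\varphi$ be the spectral measure of $\varphi$, and let $\Pi_Z$ be the spectral projection of $U$ onto $Z$. By Lemma 3(a) and dominated convergence,
$$\limsup\|\nu^e(U)\varphi\|_2^2=\limsup\int|\mathbb Ez^{F_{m^e}}|^2\,d\sigma_\varphi(z)\le\|\Pi_Z\varphi\|_2^2.$$
Hence
$$\limsup|\langle U^k\varphi,\psi\rangle|\le2\|\Pi_Z\varphi\|_2\|\psi\|_2.$$
By density this holds for all $\varphi,\psi\in L^2$. So $U^{k_j}(I-\Pi_Z)\to0$ weakly.

It remains to see that sequences with $W(k_j)\to\infty$ exist. We have
$$\|t\|\ge(1-\cos2\pi t)/(2\pi).\tag{10}$$
So each of the infinitely many terms of $W(k)$ has Cesàro mean in $k$ at least $1/(2\pi)$, and $W$ is unbounded.

It follows that $U$ has no eigenvalue outside $Z$, so $\Pi_Z=\Pi$. Since $T$ is ergodic, its eigenvalues form a group. This group is finite, hence cyclic of some order $p$, and $U^p\Pi=\Pi$. Passing to a subsequence with $k_j$ constant modulo $p$, and translating it, gives every $U^i\Pi$ as a limit. ∎

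## 5. Factorization when the weight is bounded

For probabilities on $\mathbb Z$, let
$$D(\nu,\nu')=\inf_{k\in\mathbb Z}d_{\rm TV}(\nu*\delta_k,\nu').$$
This is a pseudometric, and it vanishes only when $\nu'$ is a translate of $\nu$. Also,
$$D(\nu_1*\nu_2,\nu_1'*\nu_2')\le D(\nu_1,\nu_1')+D(\nu_2,\nu_2').$$

**Lemma 7.** *We have $w(q_n)\le v_n$. Every integer $m$ has a finite expansion $m=\sum a_nq_n$ with integers $|a_n|\le R$ such that*
$$\sum_n|a_n|v_n\le4R^2w(m),$$
*and such that $a_n=0$ for $n<N$ whenever $q_N\mid m$.*

*Proof.* First, $w(q_n)\le\sum_{l\ge l(n)}q_n/q_{l+1}\le v_n$.

Let $m^{(n)}$ be the residue of $m$ modulo $q_n$ in $(-q_n/2,q_n/2]$, and put $a_n=(m^{(n+1)}-m^{(n)})/q_n$. Only the inequality needs proof.

Fix $l\in\mathcal A$, and let $n$ be the largest index with $l(n)=l$ and $a_n\ne0$, if there is one. Then $|m^{(l+1)}|=|m^{(n+1)}|\ge q_n/2$. So $\|m/q_{l+1}\|\ge v_n/(2R)$. On the other hand, $\sum_{n':\,l(n')=l}|a_{n'}|v_{n'}\le2Rv_n$. Sum over $l$. ∎

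**Lemma 8.**

*(a) $D(\lambda_{m+m'},\lambda_m)\le Cw(m')$.*

*(b) If $q_N\mid m$, then $D(\lambda_{m+m'},\lambda_m*\lambda_{m'})\le C\,w(m)\,|m'|/q_N$.*

*(c) Suppose $m_j$ is a sum of boundedly many terms $aq_n$, with bounded integer coefficients $a$ and with all indices $n$ tending to infinity. Then along a subsequence, $D(\lambda_{m_j},\pi)\to0$ for some $\pi\in\mathcal P$.*

*Proof.* (a) The variable $F_{m'}$ equals an integer nearest to its mean with probability at least $1-4\operatorname{Var}F_{m'}$. Apply (2) and Lemma 1.

(b) By (2), $\lambda_{m+m'}$ is the law of $F_{m'}+Y$, where $Y(x)=F_m(x-m)$ depends only on the digits of index at least $N$. Let $Y'$ be a copy of $Y$ independent of $x$. Then $F_{m'}+Y'$ has law $\lambda_m*\lambda_{m'}$.

Let $B$ be the event $(x\bmod q_N)+m'\notin[0,q_N)$. It is independent of $(Y,Y')$, and $\mathbb P(B)\le|m'|/q_N$. Outside $B$, the value of $F_{m'}$ depends only on the digits below $N$, by (5). So the two sums have the same distribution on the complement of $B$. The distance between their laws is therefore at most
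$$\mathbb P(B)\,\mathbb P(Y\ne Y')\le\mathbb P(B)\cdot2\operatorname{Var}F_m.$$

(c) Pass to a subsequence on which the number of terms and their coefficients are constant, and each difference of consecutive indices is constant or tends to infinity. Merge the terms at constant distance. This gives
$$m_j=\sum_{i=1}^te_iq_{n_{i,j}},\qquad e_i\text{ fixed},\quad n_{i+1,j}-n_{i,j}\to\infty.$$
We may assume that the $n_{i,j}$-th shifts of the parameters converge to some $\omega_i\in\Omega$. Split off the terms by (b), starting with the highest, and apply (3). We obtain $\pi=\pi_{\omega_1,e_1}*\dots*\pi_{\omega_t,e_t}$. ∎

In the rigid case, an integer of bounded weight can have arbitrarily many nonzero digits, lying deep inside flat runs. The next lemma describes their effect.

Let $\kappa_l^\pm$ be the law of $\pm(\phi_l-s_l(0))$. These laws form a tight family. Let $\mathcal K$ be the set of limits of $\kappa_{l_j}^\pm$ along sequences $l_j$ that are immediately preceded by flat runs whose lengths tend to infinity.

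**Lemma 9.**

*(a) Suppose stages $n,\dots,l-1$ are flat, $q_n\mid m$, and $\tau=|m|/q_l\le1$. Then $\lambda_m$ is a translate of $(1-\tau)\delta_0+\tau\kappa_l^\pm$, where $\pm$ is the sign of $m$.*

*(b) If $\kappa\in\mathcal K$ and $0\le\tau\le1$, then $(1-\tau)\delta_0+\tau\kappa\in\overline{\mathcal P}$.*

*Proof.* (a) By reflection, we may assume $m=eq_n>0$. Then $F_m=\sum_{0\le i<e}(h_n+\phi_n(x+iq_n))$. At most one of the points $x+iq_n$ has all its digits $n,\dots,l-1$ maximal. This happens on an event of probability $\tau$ that is independent of $\phi_l$. On that event, the point in question has the same digits as $x$ from index $l$ on. Apply (4).

(b) Let $\kappa=\lim\kappa_{l_j}^\pm$ as in the definition of $\mathcal K$. Fix $t$, and pass to a subsequence on which the sign and $Q=q_{l_j}/q_{l_j-t}$ are constant. For $0\le e\le Q$, apply part (a) and Lemma 8(c) to $\pm eq_{l_j-t}$. This proves the claim for $\tau=e/Q$. Since $Q\ge2^t$ and $t$ is arbitrary, these values of $\tau$ are dense. ∎

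**Proposition 10.** *Suppose $m_j\to0$ in $\Gamma$, $w(m_j)$ is bounded, and $D(\lambda_{m_j},\nu)\to0$. Then $\nu\in\overline{\mathcal P}$. If $\mathcal A$ has bounded gaps, then $\nu\in\mathcal P$.*

*Proof.* Expand $m_j=\sum_na_{j,n}q_n$ by Lemma 7. Then $\sum_n|a_{j,n}|v_n\le M$ for some $M$, and the indices of the nonzero digits tend to infinity.

If $\mathcal A$ has bounded gaps, then $\inf v_n>0$. There are then boundedly many nonzero digits, and Lemma 8(c) gives $\nu\in\mathcal P$.

Assume now that the gaps are unbounded, and fix $\varepsilon>0$. Call $l(n)-n$ the *depth* of $n$. At depth $t$ we have $R^{-t}\le v_n\le2^{-t}$.

*Step 1: remove the intermediate depths.* Let $M_j(t)$ be the sum of $|a_{j,n}|v_n$ over the indices of depth $t$. Pass to a subsequence such that $M_j(t)\to M(t)$ for every $t$. Then $\sum_tM(t)\le M$. Choose $L$ with $\sum_{t>L}M(t)<\varepsilon$. Then choose $L_j\to\infty$ so slowly that $\sum_{L<t\le L_j}M_j(t)<\varepsilon$ for large $j$.

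Delete the digits with depth in $(L,L_j]$. By Lemmas 7 and 8(a), this changes $\lambda_{m_j}$ by at most $C\varepsilon$ in $D$.

Call the nonzero digits of depth at most $L$ *shallow*. There are at most $MR^L$ of them. For $l\in\mathcal A$, call
$$\beta_l=\sum_{n:\ l(n)=l,\ l-n>L_j}a_{j,n}q_n$$
the *deep part* at $l$. We have
$$w(\beta_l)\le R2^{-L_j},\qquad|\beta_l|/q_l\le R2^{-L_j},\qquad\sum_l|\beta_l|/q_l\le M.\tag{11}$$

*Step 2: split into independent blocks.* Let $l_1<\dots<l_t$ be the active indices whose deep part contains a nonzero digit. Cut the expansion just below each position $N_i=l_i-L$. This writes our integer as $B_1+\dots+B_{t+1}$, with $q_{N_i}\mid B_{i+1}$. Each block consists of at most one deep part and possibly some shallow digits. Also $\sum_iw(B_i)\le M$.

The digits in positions $[l_i-L_j,N_i)$ were deleted in Step 1. Hence
$$|B_1+\dots+B_i|\le2R\,2^{L-L_j}q_{N_i}.$$
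Apply Lemma 8(b) at every cut, starting with the highest. We get
$$D\big(\lambda_{B_1+\dots+B_{t+1}},\ \lambda_{B_1}*\dots*\lambda_{B_{t+1}}\big)\le C2^{L-L_j}\sum_iw(B_i)\longrightarrow0,$$
even though $t$ may be unbounded.

*Step 3: blocks with shallow digits.* There are at most $MR^L$ such blocks. By (11) and Lemma 8(a), deleting their deep parts costs $o(1)$ in total. Lemma 8(c) then applies to each of them. So along a subsequence, the convolution of their laws is within $o(1)$ of an element of $\mathcal P$.

*Step 4: the other blocks.* Every other nonzero block is a single deep part $\beta_l$, where $l$ is preceded by at least $L_j$ flat stages. By Lemma 9(a), its law is a translate of $(1-\tau_l)\delta_0+\tau_l\kappa_l^\pm$ with $\tau_l=|\beta_l|/q_l$.

By tightness and the definition of $\mathcal K$, all these $\kappa_l^\pm$ are within total variation distance $\eta_j$ of $\mathcal K$, where $\eta_j\to0$. By Lemma 9(b), the law of the block is within $\tau_l\eta_j$ of $\overline{\mathcal P}$. By (11), the total error is at most $M\eta_j$.

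Since $\overline{\mathcal P}$ is a convolution semigroup, the four steps give $D(\nu,\overline{\mathcal P})\le C\varepsilon$. The set $\overline{\mathcal P}$ is closed and translation invariant, and $\varepsilon$ was arbitrary. So $\nu\in\overline{\mathcal P}$. ∎

## 6. Proofs of the main results

Let $C_0$ be the closure of $\{U^k\}$ in $C(T)$ for the strong topology. If $U^{i_j}$ is strongly Cauchy, so is $U^{-i_j}$, and the limit is an element of $C_0$. Clearly $C_0\subset\mathcal L$.

**Proposition 11.** *If $W(k_j)$ is bounded and $U^{k_j}\to V$, then $V=S\nu(U)$ with $S\in C_0$ and $\nu\in\overline{\mathcal P}$. If $\mathcal A$ has bounded gaps, we can take $S=I$ and $\nu\in\mathcal P$.*

*Proof.* Let $m_j$ be the integer nearest to $k_j/H$. Then $w(m_j)$ is bounded. Expand $m_j$ by Lemma 7, and pass to a subsequence on which each digit is eventually constant, equal to $a_n$ say. By Fatou's lemma, $\sum|a_n|v_n<\infty$.

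Choose $N_j\to\infty$ such that the digits of $m_j$ below $N_j$ are the $a_n$. Put
$$\theta_j=\sum_{n<N_j}a_nq_n,\qquad i_j=\lfloor\theta_jH\rfloor.$$
We may assume that $\theta_jH-i_j$ converges. Since $w(\theta_j-\theta_{j'})\to0$ as $j,j'\to\infty$, we get $W(i_j-i_{j'})\to0$. By Lemma 5(b), $U^{i_j}$ converges strongly to some $S\in C_0$.

Let $m_j'=m_j-\theta_j$ and $k_j'=k_j-i_j$. Then $m_j'\to0$ in $\Gamma$ and $w(m_j')$ is bounded. The variables $k_j'-F_{m_j'}$ have bounded mean and variance. Along a subsequence they converge in law to a probability $\nu$. Proposition 10, applied to $-m_j'$, gives $\nu\in\overline{\mathcal P}$. Lemma 5(a) gives $U^{k_j'}\to\nu(U)$. Hence $V=S\nu(U)$.

If $\mathcal A$ has bounded gaps, then $\nu\in\mathcal P$ and only finitely many $a_n$ are nonzero. So $S$ is a power of $U$, which can be absorbed into $\nu$. ∎

### Joinings

To $V\in\mathcal L$ associate the self-joining $\rho_V(A\times B)=\langle V1_B,1_A\rangle$. By Propositions 6 and 11, there are two possibilities.

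- $V=U^i\Pi$. Let $X_0,\dots,X_{p-1}$ be the cyclically permuted sets generated by the eigenfunctions. Then $\rho_V$ is $\mu\otimes\mu$ conditioned on $\bigcup_aX_a\times X_{a+i}$, with indices modulo $p$. These are the ergodic components of $\mu\otimes\mu$, because the $T\times T$-invariant functions are spanned by the products $f\otimes\bar f$ of eigenfunctions.
- $V=S\nu(U)$ with $S\in C_0$. Then $\rho_V$ is a countable convex combination of graph joinings of elements of $C_0$.

Joinings of the first kind are absolutely continuous with respect to $\mu\otimes\mu$, and those of the second kind are singular. So the two cases are disjoint. For $0<\alpha<1$, the joining of $\alpha\Theta+(1-\alpha)I$ is neither. This proves **Corollary C(1)**. Together with Propositions 6 and 11, the disjointness also proves **Theorem B(1)**.

The next lemma is known, with the better constant $2$ (see [R1, R3]). We include a short proof.

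**Lemma 12.** *Every ergodic self-joining $\rho$ satisfies $\rho\le3\rho_V$ for some $V\in\mathcal L$.*

*Proof.* Let $Y_n$ be the union of the levels of tower $n$ of height less than $2h_n/3$. Then $\rho(Y_n\times Y_n)\ge2\mu(Y_n)-1\to1/3$. So there is a pair $(x,y)$ that lies in $Y_n\times Y_n$ for infinitely many $n$ and satisfies the ergodic theorem for all products of levels.

For these $n$, let $k_n$ be the height of $y$ minus the height of $x$ in tower $n$. Let $A,B$ be levels of earlier towers. If $0\le i<\lfloor h_n/3\rfloor$ and $(T^ix,T^iy)\in A\times B$, then the whole level containing $T^ix$ lies in $A\cap T^{-k_n}B$. Hence
$$\liminf\mu(A\cap T^{-k_n}B)\ge\rho(A\times B)/3.$$
Any limit point $V$ of $U^{k_n}$ has the required property. ∎

Distinct ergodic measures are mutually singular. So by Lemma 12, every ergodic self-joining is a component of $\mu\otimes\mu$ or the graph of an element of $C_0$. This proves **Corollary C(2)**. It also gives $C(T)=C_0$, which is King's weak closure theorem [K] for our class.

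### Proof of Theorem A

The inclusions $\subset$ follow from Propositions 6 and 11.

Conversely, $\mathcal L$ contains each $U^i\Pi$ and $C(T)$. By (3) and Lemma 5(a), with $m_j=-mq_{n_j}$ and $k_j=-mh_{n_j}$, it contains each $\pi_{\omega,m}(U)$ with $\omega\in\Omega$. Since $\mathcal L$ is a closed semigroup, the reverse inclusions follow.

It remains to check the rigidity criterion. If $\mathcal A$ has unbounded gaps, choose $n_j$ with $v_{n_j}\to0$. By (4) and Lemma 5(a), $U^{h_{n_j}+s_{n_j}(0)}\to I$, so $T$ is rigid.

If the gaps are bounded and $k\ne0$, consider the first $l\in\mathcal A$ with $q_{l+1}\ge2|k|/H$. Its term in $W(k)$ is bounded below independently of $k$. So $\inf_{k\ne0}W(k)>0$, and $T$ is not rigid by Theorem B(2), which we prove next. ∎

### Proof of Theorem B(2) and B(3)

One implication of (2) is Lemma 5(b). Conversely, let $U^{k_j}\to I$. It suffices to find a subsequence on which $W(k_j)\to0$. By Proposition 6, $W(k_j)$ is bounded. Let $m_j$ be the integer nearest to $k_j/H$, and assume that $m_j\to\theta$ in $\Gamma$.

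With probability tending to $1$, a point $x\in E_0$ has $T^{k_j}x\in E_0$. For such $x$, write $k_j=F_{m_j+\zeta_j(x)}(x)$ with $\zeta_j(x)\in\mathbb Z$. Return times are at least $1$, so $|\zeta_j|\le|k_j-F_{m_j}|$. By Lemma 1, the integer variables $\zeta_j$ are tight.

Since $\mu(T^{-k_j}B\,\triangle\,B)\to0$ for each level $B$, we have $m_j+\zeta_j\to0$ in $\Gamma$ in probability. So $\zeta_j\to-\theta$ in $\Gamma$ in probability. Tightness forces $\theta\in\mathbb Z$ and $\mathbb P(\zeta_j=-\theta)\to1$. That is,
$$\mathbb P(F_{m_j-\theta}=k_j)\to1.$$
Lemma 3(b) gives $w(m_j-\theta)\to0$. Lemma 1 then gives $(m_j-\theta)H-k_j\to0$. Hence $W(k_j)\to0$, proving (2).

As $\mathcal A$ is infinite, $W(k-k')$ is a translation-invariant metric. By (2), it induces the same group topology on $\mathbb Z$ as $k\mapsto U^k$. The image is dense in the complete abelian group $C_0=C(T)$. This proves (3). ∎

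### Proof of Corollary C(3)

For weakly mixing $T$, part (2) is the definition of 2-fold simplicity. Veech's theorem [V] (see also [JR2]) says that every nontrivial factor of a 2-fold simple system is the algebra of sets fixed by a compact subgroup of $C(T)$. So it suffices to show that every compact subgroup $K\subset C(T)$ is trivial.

For $l\in\mathcal A$, put $\chi_l(k)=k\mu(E_{l+1})\bmod1$. The map $(\chi_l)_l$ embeds $(\mathbb Z,W)$ isometrically into the complete group
$$\Big\{(t_l)\in(\mathbb R/\mathbb Z)^{\mathcal A}:\ \sum_l\|t_l\|<\infty\Big\}.$$
By Theorem B(3), it extends to a continuous injective homomorphism on $C(T)$. In particular, $\sum_l\|\chi_l\|$ is bounded on $K$.

By (10), each $\chi_l$ that is nontrivial on $K$ satisfies $\int_K\|\chi_l\|\ge1/(2\pi)$ for Haar measure. So all but finitely many $\chi_l$ vanish on $K$. Each $\chi_l$ is an integer multiple of every later one, so all of them vanish on $K$. Thus $K$ is trivial. ∎

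## 7. Examples

All three transformations below are known to be weakly mixing.

**Chacon's automorphism.** For spacers $(0,1,0)$, every stage is active and $\Omega$ is a single point. Formula (1) is the recursion of [JPRR], whose polynomials are symmetric. So Theorem A recovers the description given there. With $h_0=1$, Theorem B gives
$$U^{k_j}\to\Theta\iff\sum_{n\ge2}\|2k_j/3^n\|\to\infty.$$

**Chacon's two-column transformation.** For spacers $(0,1)$, every stage is active, and (1) gives
$$P_0=1,\qquad P_1=\frac1{2-z},\qquad P_{2a}=z^aP_a,\qquad P_{2a+1}=\tfrac12z^a(P_a+zP_{a+1}).$$
The weak closure consists exactly of $\Theta$ and the finite products
$$U^kP_{m_1}(U^{\pm1})\cdots P_{m_t}(U^{\pm1}),$$
with the signs chosen independently.

**The del Junco–Rudolph map.** Its $n$-th step uses $2^{n+1}$ columns with one spacer in the middle. This equals $n$ two-column stages with spacers $(0,0)$, followed by one with spacers $(1,0)$. So the map is bounded, and $\Omega$ consists of the sequences of such stages containing at most one stage $(1,0)$.

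If that stage is in position $t$, then $\phi_\omega$ is the indicator of one residue class modulo $2^{t+1}$. Up to translation, the laws $\pi_{\omega,m}$ are therefore the Bernoulli laws with dyadic parameter. It follows that $\mathcal L$ consists exactly of $\Theta$ and the operators
$$S\,e^{a(U-I)+b(U^{-1}-I)}\prod_{i\ge1}\big(I+\alpha_i(U-I)\big)\big(I+\beta_i(U^{-1}-I)\big),$$
where $S\in C(T)$, $a,b\ge0$, and $(\alpha_i),(\beta_i)$ are summable sequences in $[0,\frac12]$.

To check this, write the generating function of an element of $\mathcal P$ as $z^k$ times factors $1+\alpha(z^{\pm1}-1)$ with $0\le\alpha\le\frac12$. On the unit circle, such a factor has squared modulus $1-\alpha(1-\alpha)|1-z|^2$. Along a convergent sequence of laws, the sum of the parameters is therefore bounded, and then so is $k$. Order the parameters of each sign decreasingly, and pass to the limit in each parameter and in the two sums. The mass lost in the limit produces the exponential factor. Conversely, every displayed product is a limit of finite ones.
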